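\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prb}{Problem}
\newcommand{\dg}{^{\circ}}
\DeclareMathOperator{\dir}{dir}

\title{Angle-Monotone Graphs of Linear Size on Every Planar Point Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a set of $n$ points in the plane. A path with straight edges is
angle-monotone if the directions of all its edges lie in one closed cone of
angle $90\dg$. We prove that there is a graph on $S$ with $O(n)$ edges in
which any two points are joined by such a path. The bound is optimal and no
Steiner points are used.

This settles a question of Lubiw and Mondal, who obtained
$O(n^2\log\log n/\log n)$ edges. As a consequence, every planar point set has
an increasing-chord graph, and hence a self-approaching graph, of linear
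size.
\end{abstract}

\section{Introduction}
All point sets in this paper lie in the plane. The edges of a graph are line
segments, which may cross each other or pass through other points. For an
angle $\theta$, let $W_\theta$ be the closed cone of vectors with directions
in $[\theta,\theta+90\dg]$. We write
\[ x \preceq y \quad\text{if}\quad y-x\in W_\theta ; \]
the value of $\theta$ will be clear from the context. A \emph{$\theta$-path}
in a graph is a path $x_0,x_1,\ldots,x_k$, with $k\geq 0$, such that
$x_0\preceq x_1\preceq\cdots\preceq x_k$. A graph is \emph{angle-monotone} if
any two of its vertices are joined by a $\theta$-path, where $\theta$ may
depend on the two vertices.

The complete graph is angle-monotone. Our main result is that linearly many
of its edges suffice.

\begin{thm}\label{thm:main}
Every set of $n$ points in the plane is the vertex set of an angle-monotone
graph with $O(n)$ edges.
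\end{thm}

The bound is optimal, because the graph must be connected. The angle $90\dg$
cannot be reduced either. Place $n/2$ points on each of two very short
vertical segments that are far apart horizontally. A path with two or more
edges from one segment to the other has two edges whose directions differ by
almost $90\dg$ or more. Hence, for any fixed smaller angle, $n^2/4$ edges are
needed.

A path has \emph{increasing chords} if $\|b-c\|\leq\|a-d\|$ for any four
points $a,b,c,d$ that occur on it in this order. Such a path is
\emph{self-approaching} in both directions: A point that moves along it never
moves away from any later point. Every $\theta$-path has increasing
chords~\cite{DFG}, which gives the following.

\begin{cor}
Every set of $n$ points in the plane is the vertex set of a graph with $O(n)$
edges in which any two points are joined by a path with increasing chords.
\end{cor}

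\subsection{Motivation and related work}

A $\theta$-path is at most $\sqrt2$ times as long as the segment between its
ends, and it approaches its destination at all times. Thus, angle-monotone
graphs are both spanners and greedy networks.

Alamdari \emph{et al.}~\cite{ACGLP} introduced self-approaching and
increasing-chord graphs, and constructed such graphs of linear size using
Steiner points. Dehkordi, Frati, and Gudmundsson~\cite{DFG} showed that
triangulations without obtuse angles are angle-monotone. This gives plane
graphs with $O(n)$ Steiner points. Without Steiner points, they obtained
$O(n\log n)$ edges for points in convex position, and asked whether $o(n^2)$
edges suffice in general. Bonichon \emph{et al.}~\cite{BBCKLV} showed that
some point sets have no plane angle-monotone graph, and that a plane graph
exists if $90\dg$ is relaxed to $120\dg$. Lubiw and Mondal~\cite{LM} obtained
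$O(n/\alpha)$ edges for the angle $90\dg+\alpha$, and
$O(n^2\log\log n/\log n)$ edges for the angle $90\dg$. They asked whether the
latter bound can be improved, for example to $O(n\log n)$. To our knowledge,
no better bound has been published, and Theorem~\ref{thm:main} is new even
for points in convex position.

One step of our construction resembles an idea of Biniaz \emph{et al.}~\cite{slabs}. They show
that only $O(n)$ closest pairs of vertical slabs cross a given hyperplane.
The reason is that a point cannot belong to such a pair if a nearby point
shields it from the hyperplane, so that only the extreme point of each
cluster matters. We work with right-angled wedges in place of
slabs. Our separators are segments, and for each of them we keep only the
points that nothing shields from it. We call these points \emph{exposed}.
In~\cite{slabs}, the clusters come from a well-separated pair decomposition,
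and recursion on the separators costs a logarithmic factor, which is shown to
be necessary. We do not need the decomposition, and we avoid the logarithm:
The exposed points themselves define the next separators, and an empty wedge
never passes through two consecutive separators.

Two further ingredients have precedents. Finding a path by rotating the wedge
is the method used for non-obtuse triangulations in~\cite{DFG,LO}. We need a
version modulo~$2$ that allows edges to cross. The fact that each bounded
face of the Gabriel graph is organized around an acute Delaunay triangle is
familiar from the flow complex~\cite{GJ}.

\subparagraph{Organization.}
Section~\ref{sec:crit} reduces the theorem to choosing, for every angle, a
few edges at each point. Section~\ref{sec:cells} constructs a subdivision from
the exposed points. Most edges are chosen in Section~\ref{sec:primary}, and
the remaining ones in Section~\ref{sec:root}. Section~\ref{sec:graph}
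completes the proof, and Section~\ref{sec:future} lists open problems.

\subparagraph{Notation and Terminology.}
The direction of the vector $y-x$ is denoted by $\dir(x,y)$. Given $\theta$,
we write $X(x)$ and $Y(x)$ for the coordinates of $x$ along the directions
$\theta$ and $\theta+90\dg$. Thus, $x\preceq y$ means that $X(x)\leq X(y)$ and
$Y(x)\leq Y(y)$. A segment between two points of a set is a \emph{Gabriel
edge} if the open disk having it as a diameter contains no point of the set.
For points in general position, the Gabriel edges form a connected spanning
subgraph of the Delaunay triangulation~\cite{MS}.

\section{A criterion for angle-monotonicity}\label{sec:crit}

Let $S$ be the given point set. We add the vertices of a large regular
hexagon centered at a point of $S$, and call all $n+6$ points \emph{sites}.
The hexagon is so large that its sides are Gabriel edges, and that its
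vertices avoid every disk whose diameter joins two points of $S$. A
$\theta$-path from $p$ to $q$ stays in the closed disk with diameter $pq$.
Hence, $\theta$-paths between points of $S$ do not use the new sites, and
these can be deleted at the end.

We assume that the sites are in general position: No three are collinear, no
four are cocircular, no two lines spanned by sites are parallel or
perpendicular, and no such line contains the center of a circle through three
sites. This loses no generality. Take a sequence of such perturbations that
converges to the given sites. Along a subsequence, the graph and the path for
each pair are constant, and the angles of these paths converge. Since
$W_\theta$ is closed, the same graph works in the limit.

Let $G$ be a graph on the sites. A \emph{forward pointer} of a site $u$, for
the angle $\theta$, is one of the following.
\begin{itemize}
\item A polygonal curve in the hexagon from $u$ to a site $z\neq u$, where
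$u\preceq z$ and $uz$ is an edge of $G$. The curve contains no other site. It
need not be the segment $uz$.
\item The ray from $u$ in direction $\theta+45\dg$, provided that
$u+W_\theta$ misses the interior of the hexagon. We regard this ray as a
single pointer that rotates with $\theta$.
\end{itemize}
A \emph{forward rule} of $u$ is a list of an odd number of forward pointers
of $u$. \emph{Backward} pointers and rules are defined in the same way, with
$-W_\theta$ in place of $W_\theta$.

We add curves modulo $2$, and write $\Phi\cdot\Psi$ for the intersection
number modulo $2$ of two sums of curves. Let $\Phi$ be a forward rule of $u$
and let $\Psi$ be a backward rule of $w$. If they have a site in common, then
$G$ contains a $\theta$-path from $u$ to $w$. Otherwise, $\Phi\cdot\Psi$ is
well defined. Rays do not contribute to it, because they run outside the
hexagon and a forward ray cannot meet a backward ray.

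\begin{lem}\label{lem:crit}
Suppose that every site has finitely many rules, and that each rule is
declared \emph{admissible} on a finite union of closed intervals of angles,
for which it consists of pointers. Suppose also that the following hold for
every $\theta$.
\begin{enumerate}[label=(R\arabic*)]
\item Every site has an admissible forward rule and an admissible backward
rule.
\item If $\Phi$ is an admissible forward rule of $u$, $\Psi$ is an admissible
backward rule of $w$, and $G$ has no $\theta$-path from $u$ to $w$, then
$\Phi\cdot\Psi=0$.
\end{enumerate}
Then any two points $p$ and $q$ of $S$ are joined in $G$ by a $\theta$-path,
for some $\theta$.
\end{lem}

\begin{proof}
Assume that there is no $\theta$-path from $p$ to $q$, for any $\theta$.
Given one admissible forward rule for each site, define $\Gamma(x)$ to be the
sum, over the pointers in the rule of $x$, of the pointer and, if it ends at a
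site $z$, of $\Gamma(z)$. The recursion ends, because $X+Y$ increases along
pointers. By induction, $\Gamma=\Gamma(p)$ has an odd number of rays, and its
only finite boundary point is $p$. Define $B$ in the same way, starting from
$q$ and using admissible backward rules. Then $\Gamma$ is a sum of rules of
sites that can be reached from $p$ by a $\theta$-path, and $B$ is a sum of
rules of sites from which $q$ can be reached. By (R2), we have
$\Gamma\cdot B=0$.

Let $\rho_\theta$ be the ray from $q$ in direction $\theta+225\dg$. It meets
no forward ray, since otherwise $q$ would lie on that ray. Let $\Gamma$ and
$\Gamma'$ arise from two choices of rules for the same $\theta$. Neither
$\Gamma+\Gamma'$ nor $B+\rho_\theta$ has a finite boundary point. Each has an
even number of rays, and their rays point in opposite directions. Truncating
the rays far away and joining them in pairs gives two cycles and creates no
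intersection. Two cycles in the plane have an even intersection number.
Therefore,
\begin{equation}\label{eq:switch}
(\Gamma+\Gamma')\cdot\rho_\theta=(\Gamma+\Gamma')\cdot B=0 .
\end{equation}

Divide the circle of angles into finitely many closed intervals, on each of
which every site has one forward rule that is admissible throughout. Follow
$\Gamma\cdot\rho_\theta$ while $\theta$ makes a full turn. Within an
interval, this number changes exactly when $\rho_\theta$ passes over $p$. By
\eqref{eq:switch}, replacing $\Gamma$ at the end of an interval does not
change it. Thus, it changes exactly once during the turn. This is impossible,
because we return to the initial $\Gamma$ and $\rho_\theta$.
\end{proof}

\section{Roots and cells}\label{sec:cells}

A \emph{mouth} is a segment $e=ab$ between two sites, together with a side,
called its \emph{inner side}, on which the open half-disk with diameter $ab$
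contains no site. Let $\nu(e)$ be the unit normal that points to the inner
side.

Let $e$ be a mouth that is not a Gabriel edge. We draw it horizontally, with
$a$ on the left and the inner side on top. Directions to the right are
measured in $(-90\dg,90\dg)$ and directions to the left in $(90\dg,270\dg)$.
Let $H$ consist of $a$, $b$, and the sites in the lower half-disk. A site
$u\in H\setminus\{a,b\}$ is \emph{exposed} if
\begin{equation}\label{eq:exposed}
\dir(u,y')-\dir(u,y)>90\dg
\quad\text{for all $y',y\in H$ with $y'$ left of $u$ and $y$ right of $u$.}
\end{equation}
The highest site of $H\setminus\{a,b\}$ is exposed. Let $v_1,\ldots,v_k$ be
the exposed sites from left to right, and let $v_0=a$ and $v_{k+1}=b$. The
path $v_0,v_1,\ldots,v_{k+1}$ is the \emph{terrain} of $e$. The polygon $K$
between the terrain and $e$ is the \emph{cell} with \emph{base} $e$. Its
angles at $a$ and $b$ are acute.

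\begin{lem}\label{lem:cell}
The cell $K$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It contains no site other than its vertices.
\item Every terrain edge is shorter than $e$, and is a mouth whose inner side
faces $K$.
\item If no Gabriel edge crosses $e$, then none meets the interior of $K$.
\item Let $T$ be a triangle with a right angle at a site $u$ below $e$ and
with its hypotenuse in $e$. If $T$ contains no other site, then
$T\subseteq K$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) and (b), let $uu'$ be a terrain edge, with $u$ on the left, and let
$\delta=\dir(u,u')$.

(a) Suppose that the part of $K$ vertically above $uu'$ contains another
site. Let $t$ be such a site that is farthest from the line $uu'$, and let
$\ell$ be the parallel line through $t$. We have $t\in H$. All other sites of
$H$ in the closed vertical strip of $uu'$ are below $\ell$. We show that $t$
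is exposed, which is a contradiction. Let $y',y\in H$ be to the left and to
the right of $t$, respectively.

If both are below $\ell$, then $\dir(t,y')-\dir(t,y)>180\dg$.

If both are above $\ell$, then $y'$ is to the left of $u$ and $y$ is to the
right of $u'$. In the open vertical strip between $y'$ and $y$, the points
that satisfy the inequality in \eqref{eq:exposed} are those above the lower
boundary of the disk with diameter $y'y$. This set is convex and closed under
moving upwards. It contains $u$ and $u'$, and therefore $t$.

By symmetry, the remaining case is that $y'$ is above $\ell$ and $y$ is below
$\ell$. Then $y'$ is to the left of $u$, so $u$ is exposed and
\[ \delta+90\dg<\dir(u,t)+90\dg<\dir(u,y')<\delta+180\dg . \]
Hence, both $y'-u$ and $u-t$ have a negative component in direction $\delta$.
It follows that $\dir(t,y')>\delta+90\dg$, whereas $\dir(t,y)<\delta$.

(b) The edge $uu'$ is shorter than $e$, because it lies in the half-disk of
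$e$. Suppose that a site $t$ lies in the upper half-disk of $uu'$. At $u$,
the triangle $uu't$ occupies only directions in $[\delta,\delta+90\dg)$. By
\eqref{eq:exposed}, the terrain to the left of $u$ is seen from $u$ in
directions in $(\delta+90\dg,270\dg)$. With the symmetric statement at $u'$,
we see that the triangle meets the terrain only in $uu'$. Thus, its part
below the line through $e$ lies in $K$. By (a), $t$ is above that line, and
both $ut$ and $u't$ meet $e$. Then $t$ sees $e$ at an obtuse angle from the
inner side, a contradiction.

(c) Such a Gabriel edge would contain a chord of $K$ whose ends are on the
terrain, but not on a common terrain edge. Some exposed vertex lies
vertically below the interior of this chord. By \eqref{eq:exposed}, it sees
the chord at an obtuse angle, a contradiction.

(d) We have $u\in H$, and the angle of $T$ at $u$ contains the upward
direction. As seen from $u$, the sites of $H$ on the left are
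counterclockwise from this angle, and those on the right are clockwise from
it. Thus, $u$ is exposed, and the terrain meets $T$ only in $u$.
\end{proof}

We now subdivide each bounded face $F$ of the Gabriel graph. Among the
Delaunay triangles in $F$, take one with the largest circumradius, and call
it the \emph{root} of $F$. The root is acute. Otherwise, its longest side
would not be a Gabriel edge, and the Delaunay triangle across this side would
lie in $F$ and have a larger circumradius. The empty circumdisk of the root
contains the three half-disks on the sides facing the root. Hence, the sides
of the root are mouths.

To each side that is not a Gabriel edge, we attach its cell. We repeat this
for each terrain edge that is not a Gabriel edge. The root or cell on the
inner side of the base of a cell is the \emph{parent} of that cell.

\begin{lem}\label{lem:tile}
The root and the cells obtained from it tile $F$.
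\end{lem}

\begin{proof}
The process ends, because mouths get shorter. By Lemma~\ref{lem:cell}(c) and
induction, all cells lie in $F$. Since the Gabriel graph is connected, the
open face $F$ is simply connected. Therefore, each base cuts it into two
parts. A cell lies in the part on the outer side of its base, and the outer
parts of its non-Gabriel terrain edges are disjoint from the cell and from
each other. So the interiors of the pieces are disjoint. When the process
ends, all edges without a second piece attached are Gabriel edges, so the
pieces cover $F$.
\end{proof}

We obtain a plane subdivision of the hexagon whose vertices are the sites.
It has $O(n)$ edges and $O(n)$ incidences between vertices and pieces. We
regard each face $F$ as a polygon with a cyclic sequence of \emph{corners};
one site may occur as several corners. A \emph{chord} of $F$ is a curve
through its interior that joins two boundary points.

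\section{Primary pointers}\label{sec:primary}

Fix $\theta$ and write $W=W_\theta$. A cell with base $e$ is \emph{forward}
if $\nu(e)\in W$, \emph{backward} if $\nu(e)\in-W$, and \emph{neutral} if $W$
contains a nonzero vector parallel to $e$. Every cell has at least one of
these types.

The \emph{forward wedge} of a site $u$ is $u+W$. It \emph{starts} in a cell
$K$ if $u$ is an exposed vertex of $K$ and $W$ is contained in the closed
angle of $K$ at $u$. It \emph{escapes} from $K$ if, in addition, each of its
rays stays in $K$ until it meets the base $e$. In that case, it cuts off a
right triangle, so $\nu(e)$ is in the interior of $W$. The wedge
\emph{enters} a cell if it starts in that cell or escapes from one of its
children. We use the same terms for the \emph{backward wedge} $u-W$.

A forward wedge never enters a backward cell. Indeed, the angle of a cell at
an exposed vertex does not contain $-\nu(e)$, and the normal of every terrain
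edge makes an acute angle with $\nu(e)$. Similarly, a backward wedge never
enters a forward cell.

\subsection{Neutral cells}\label{sec:neutral}

Let $K$ be neutral. We draw it with its base on top, mirrored if necessary so
that $W$ contains the direction to the right. In this subsection, angles and
the coordinates $X,Y$ refer to this drawing, so that
$-90\dg\leq\theta\leq0$. We consider $a=v_0$ to be higher than $b=v_{k+1}$.
All other heights are distinct.

A forward wedge, with apex $u$, enters $K$ \emph{at} the edge $v_iv_{i+1}$ if
$u=v_i$ and it starts in $K$, or if it escapes through this edge. Then
$\dir(v_i,v_{i+1})\leq\theta$, and the inequality is strict if the wedge
escapes. In both cases,
\begin{equation}\label{eq:enter}
X(u)\leq X(v_{i+1}) \quad\text{and}\quad Y(u)\leq Y(v_i).
\end{equation}
We define a \emph{goal} $t$ for this wedge. If $i=0$, the goal is $b$.
Otherwise, let $v_m$ be the first vertex after $v_i$ that is higher than
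$v_i$. Then
\[ \text{$v_m$ is a goal if } \dir(v_{m-1},v_m)\leq\theta+90\dg,\qquad
   \text{$v_{m-1}$ is a goal if } \dir(v_{m-1},v_m)\geq\theta+90\dg. \]
The vertices $v_{i+1},\ldots,t$ are the \emph{candidates}. The \emph{neutral
pointer} for this goal is the segment from $u$ to the candidate $z$ that is
most counterclockwise as seen from $u$.

The backward definition is the mirror image. A backward wedge enters at an
edge $v_{j-1}v_j$ with $\dir(v_{j-1},v_j)\geq\theta+90\dg$. Let $v_h$ be the
last vertex before $v_j$ that is higher than $v_j$. Then $v_h$ is a goal if
$\dir(v_h,v_{h+1})\geq\theta$, and $v_{h+1}$ is a goal if
$\dir(v_h,v_{h+1})\leq\theta$. The candidates are the vertices from the goal
to $v_{j-1}$, and the pointer goes to the most clockwise one.

\begin{lem}\label{lem:neutral}
The neutral pointer $uz$ is well defined and satisfies $u\preceq z$. After it
meets $v_iv_{i+1}$, it stays in $K$. All candidates other than $z$ are below
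the line $uz$. The mirrored statements hold for backward pointers.
\end{lem}

\begin{proof}
Apply \eqref{eq:exposed} at $v_{i+1}$. Every later vertex $y$ satisfies
$\dir(v_{i+1},y)<\theta+90\dg$, and thus $X(y)>X(v_{i+1})$. By
\eqref{eq:enter}, all candidates lie in the halfplane $X\geq X(u)$, so $z$ is
well defined.

We claim that $Y(t)\geq Y(v_i)$. This is clear if $t$ is at least as high as
$v_i$. Otherwise, $t=v_{m-1}$ and $\dir(t,v_m)\geq\theta+90\dg$. Then
\eqref{eq:exposed}, applied at $t$, gives $\dir(v_i,t)>\theta$, which proves
the claim. Hence, $u\preceq t$, and the choice of $z$ gives $u\preceq z$.

The segment $uz$ lies in the wedge and $X(z)\geq X(v_{i+1})$, so it meets
$v_iv_{i+1}$. From there it runs to the right. By the choice of $z$, the
other candidates are below its line. These include all terrain vertices that
it passes, so it stays in $K$.
\end{proof}

\begin{lem}\label{lem:neutralcross}
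A forward and a backward neutral pointer of $K$ that have no site in common
do not meet in $K$.
\end{lem}

\begin{proof}
Let the forward pointer $uz$ enter at $v_iv_{i+1}$, and let the backward
pointer $wz'$ enter at $v_{j-1}v_j$. In $K$, the first runs to the right and
the second runs to the left. So we may assume that $i+1\leq j-1$. If the
highest vertex between $v_i$ and $v_j$ is higher than both, then neither
pointer passes it, and we are done.

Otherwise, suppose first that $v_i$ is the highest of $v_i,\ldots,v_j$. Then
the forward goal is $v_j$ or a later vertex, and $h\geq i$ in the backward
definition. If $z'=v_i$, then $\dir(v_i,v_{i+1})\geq\theta$. In that case the
forward wedge did not escape through this edge, so $u=v_i=z'$, which is
excluded. Thus, $z'$, $v_{j-1}$, and $v_j$ are all candidates of the forward
pointer. By Lemma~\ref{lem:neutral}, the part of $wz'$ in $K$ lies below the
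line $uz$, except possibly at $z$. Hence, the two pointers do not meet in
$K$. The case when $v_j$ is the highest is the mirror image.
\end{proof}

\subsection{The general case}

Let $u$ be an exposed vertex of a cell $K$. Let $V$ be the set of vertices
$z\neq u$ of $K$ for which $uz\subseteq K$. If the parent $K'$ is a cell, let
$V'$ be the set of its vertices $z$ for which $uz$ runs in $K$ until it meets
the base of $K$, and in $K'$ afterwards.

Fix four quadrants at $u$. In each of them, we \emph{select} the first and
the last point of $V$ in angular order. A $90\dg$ wedge meets a quadrant in
an initial or a final part of it. So a wedge that contains a point of $V$
contains one of the at most eight selected points. We do the same for $V'$.

The following \emph{primary forward pointers} of $u$ are admissible at
$\theta$.
\begin{enumerate}[label=(P\arabic*)]
\item Any edge of the subdivision from $u$ with direction in $W$, and the ray
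if the forward wedge misses the interior of the hexagon.
\item If the wedge starts in a forward cell $K$: the segment to any selected
point of $V$ in the wedge. If it escapes from $K$ and the parent is a forward
cell: the segment to any selected point of $V'$ in the wedge.
\item If the wedge enters a neutral cell: the neutral pointer for any goal.
\item If the wedge escapes through a side of a root: the segment to the
opposite vertex of the root.
\end{enumerate}
In (P4), that vertex is in the wedge. Otherwise, all interior rays of the
wedge would leave the root through one other side, and $u$ would lie in the
inner half-disk of that side.

\emph{Primary backward pointers} are defined by (P1)--(P3), with $-W$ in
place of $W$ and backward cells in place of forward cells. We do \emph{not}
use (P4) for them. Each primary pointer is admissible on a finite union of
closed intervals.

\begin{lem}\label{lem:exist}
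Every site has an admissible primary forward pointer. It also has an
admissible primary backward pointer, unless its backward wedge escapes
through a side of a root.
\end{lem}

\begin{proof}
Consider the forward wedge of $u$; the backward case is the same. If (P1)
does not apply, then the wedge lies in an angle of a piece that is larger
than $90\dg$. So it starts in a cell $K$. If $K$ is neutral, (P3) applies.
Otherwise, $K$ is forward.

If the wedge contains a point of $V$, then (P2) applies. If not, all its rays
leave $K$ through the interior of one edge. This is not a terrain edge,
because $u$ would lie in its inner half-disk. Thus, the wedge escapes from
$K$.

If the parent is a root or a neutral cell, we are done. Let it be a forward
cell $K'$, and suppose that the wedge contains no point of $V'$. Then all
rays leave $K'$ through the interior of one edge, and cut off a right
triangle whose only site is $u$. As before, this edge is the base of $K'$. By
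Lemma~\ref{lem:cell}(d), the triangle lies in $K'$. This is impossible,
because near $u$ it lies in $K$. Hence, (P2) applies.
\end{proof}

\begin{lem}\label{lem:nocross}
An admissible primary forward pointer and an admissible primary backward
pointer that have no site in common are disjoint.
\end{lem}

\begin{proof}
A forward pointer crosses an edge $e$ of the subdivision only if $e$ is a
base and $\nu(e)$ is in the interior of $W$. A backward pointer does so only
if $\nu(e)$ is in the interior of $-W$. A pointer runs along $e$ only if $W$
contains a direction parallel to $e$. These three cases exclude each other,
so the two pointers do not meet on an edge.

No primary backward pointer meets the interior of a root. If both pointers
meet the interior of a cell, then both wedges enter it. Such a cell is
neither forward nor backward, so Lemma~\ref{lem:neutralcross} applies.
\end{proof}

\section{Crossing a root}\label{sec:root}

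It remains to handle backward wedges that escape into a root. The mirror
image of (P4) does not work, because those pointers may cross the forward
pointers of type (P4). Instead, we send such a pointer straight through the
center of the root. We then cancel the crossings that this creates by adding
pairs of pointers.

Consider a face $F$ whose root has circumcircle $C$ with center $o$. Let $e$
be a side of the root that is not a Gabriel edge. It cuts $F$ into a part
$F^-$, which contains the root, and a part $F^+$. It also cuts $C$ into a
major arc and a minor arc, the latter being on the side of $F^+$.

We consider the open interval of angles $\theta$ for which $\nu(e)$ is in the
interior of $-W_\theta$. Since the root is acute, the intervals of its three
sides are disjoint. Name the ends of $e$ such that $X(a)<X(b)$ and
$Y(a)>Y(b)$, and define
\begin{align*}
R &= \{x: X(a)\leq X(x)\leq X(b),\ Y(b)\leq Y(x)\leq Y(a)\},\\
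Q &= \{x: x\preceq a \text{ and } x\preceq b\},\\
Z &= \{x: X(x)<X(b),\ Y(x)<Y(a)\}.
\end{align*}
At both ends of the interval, $R$ degenerates to $e$. So we can choose a
closed subinterval $I_e$ whose interior contains all angles of the interval
for which $R$ contains a site other than $a$ and $b$.

Let $\theta\in I_e$. The center $o$ is obtained by moving the midpoint of $e$
in direction $\nu(e)$, so $o\in Z$. The corner $(X(b),Y(a))$ of $R$ is
outside $C$. The minor arc therefore meets $Z$, and it does so in an open
arc $A$, consisting of its points $p$ with $\dir(a,p)<\theta$ and
$\dir(b,p)>\theta+90\dg$. Let $D$ be the closed interval of directions from
$o$ to the closure of $A$. Its ends are continuous, piecewise linear
functions of $\theta$.

\subsection{Labels}

Rotate a ray counterclockwise about $o$. Its first point on the boundary of
$F$ moves monotonically along the boundary, jumping over the parts that are
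hidden from $o$. For each corner $x$, record the direction at which this
point reaches or jumps over $x$. This is the direction from $o$ to some site.
We choose these angles as real numbers that are nondecreasing from $b$ along
$F^+$ to $a$, and from there along $F^-$ back to $b$.

The \emph{label} $\lambda(x)$ is this angle if $x$ is a corner of $F^+$, and
this angle minus $180\dg$ if $x$ is a corner of $F^-$. The corners $a$ and
$b$ have one label in each part. Labels do not depend on $\theta$. By general
position, a label in $F^-$ is never equal to a label in $F^+$. We regard $D$
as a subset of the range of the labels of $F^+$.

For $\delta\in D$, let $L(\delta)$ be the straight chord of $F$ through $o$
with direction $\delta$. It crosses $e$ from $F^-$ to $F^+$. Apart from
finitely many values of $\delta$, a straight chord $xx'$ of $F^-$ or of $F^+$
crosses $L(\delta)$ if and only if $\delta$ is strictly between $\lambda(x)$
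and $\lambda(x')$. We call $xx'$ \emph{idle} if no $\delta\in D$ is strictly
between these labels.

\begin{lem}\label{lem:root}
Let $\theta\in I_e$.
\begin{enumerate}[label=(\alph*)]
\item Every direction in $D$ belongs to $W_\theta$.
\item If an admissible primary forward pointer $uz$ is a chord of $F^-$ and
is not idle, then $u\in Q$.
\item Let an admissible primary backward pointer $wz'$ be a chord of $F^+$
that is not idle. If neither $a\preceq w$ nor $b\preceq w$, then
$w\in R\setminus\{a,b\}$, $o\preceq w$, and $\lambda(w),\lambda(z')\in D$.
\item If the backward wedge of $w$ escapes through $e$, then
$w\in R\setminus\{a,b\}$, $o\preceq w$, and $\lambda(w)\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $p\in A$, and let $\bar p$ be its antipode on $C$. The direction
$\dir(a,p)$ lies in $(\theta-90\dg,\theta)$, and $\dir(a,\bar p)$ is obtained
from it by a clockwise turn of $90\dg$. Hence, $X(\bar p)<X(a)$.
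Symmetrically, $Y(\bar p)<Y(b)$. Since $p\in R$, we get $\bar p\preceq p$.

(b) The pointer crosses some $L(\delta)$, with $\delta$ in the interior of
$D$, at a point $y$. Let $p\in A$ and $\bar p$ be the points of $C$ on this
line. Suppose that $u\notin Q$. By symmetry, we may assume that
$Y(u)>Y(b)$. Then $Y>Y(b)$ on the entire pointer. Since $Y(\bar p)<Y(b)$, the
point $y$ lies between $\bar p$ and $e$, and thus inside $C$. No site is
inside $C$, so the pointer contains a chord of $C$ through $y$. This chord
crosses the diameter $\bar pp$ and does not cross $e$. Therefore, one of its
ends is on the counterclockwise arc from $\bar p$ to $b$. As
$\bar p\preceq o$ and $X(b)>X(o)$, this arc descends to the lowest point of
$C$ and then ascends to $b$. So $Y\leq Y(b)$ on it, a contradiction.

(c) The pointer crosses some $L(\delta)$, with $\delta$ in the interior of
$D$, beyond $e$. By (a), we have $o\preceq x\preceq w$ for an interior point
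$x$ of $e$. Thus, $X(w)>X(a)$ and $Y(w)>Y(b)$. The assumption now gives
$w\in R\cap Z$, so the entire pointer lies in $Z$.

Let $\delta'$ be strictly between the two labels, avoiding the finitely many
exceptional values. The ray from $o$ in direction $\delta'$ meets the pointer
at a point $y$ beyond $e$. If $y$ is not inside $C$, then the ray meets the
minor arc between $o$ and $y$, and hence in $Z$. If $y$ is inside $C$, then
the pointer contains a chord of $C$ through $y$ with both ends in $A$, and
the ray meets $A$ between them. In both cases, $\delta'\in D$. Since $D$ is
closed, it contains both labels.

(d) Both boundary rays of the wedge meet $e$, so $w\in R\setminus\{a,b\}$.
The segment $ow$, without $w$, lies in $Z$. It crosses $e$ and then $A$.
Hence, $\dir(o,w)\in D$, and $o\preceq w$ by (a). The segment lies in the
backward wedge of $w$, so it stays in the cell of $e$ and in the root.
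Therefore, $\lambda(w)=\dir(o,w)$.
\end{proof}

\subsection{The rules}

We will use the following observation. If a wedge with apex at a site $u$
contains an interior point of a Gabriel edge, then it contains an end of this
edge other than $u$. Otherwise, the edge would cross both boundary rays, and
$u$ would see it at an obtuse angle.

Let $u\in Q$ be a site and let $x$ be a corner of $F^-$. The \emph{partners}
of $x$, for $u$, are the following corners of $F^+$:
\begin{itemize}
\item the corner $b$, if $\lambda(x)\leq\min D$;
\item the corner $a$, if $\lambda(x)\geq\max D$;
\item if $\lambda(x)\in D$, each end $x^*\neq u$ with $u\preceq x^*$ of the
Gabriel edge on which $L(\lambda(x))$ ends in $F^+$.
\end{itemize}
In the last case, $u\preceq x'$ for every point $x'$ of $e$. By
Lemma~\ref{lem:root}(a) and the observation, a partner exists.

Similarly, let $w$ be a site with $o\preceq w$, and let $y$ be a corner of
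$F^+$ with $\lambda(y)\in D$. The partners of $y$, for $w$, are the ends
$y^*\neq w$ with $y^*\preceq w$ of the Gabriel edge on which $L(\lambda(y))$
ends in $F^-$. Again, one exists.

Order the corners of $F^+$ from $b$ to $a$, and those of $F^-$ from $a$ to
$b$. Let $x$ be a corner of $F^-$ and let $y$ be a corner of $F^+$ with
$\lambda(y)\in D$. If $x^*\neq y$ and $y^*\neq x$ are partners of $x$ and
$y$, respectively, then the monotonicity of the labels gives
\begin{equation}\label{eq:order}
x^*\text{ precedes }y \iff \lambda(x)<\lambda(y),
\qquad
x\text{ precedes }y^* \iff \lambda(x)<\lambda(y).
\end{equation}

We can now list all rules. In each of them, the primary pointer must be
admissible. The conditions refer to every face $F$ and every non-Gabriel side
$e$ of its root. A pointer to a partner is any polygonal chord of $F$ between
the two corners.
\begin{enumerate}
\item[(F1)] A primary forward pointer alone. If it is a chord of $F^-$ and
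$\theta$ is in the interior of $I_e$, we require it to be idle.
\item[(F2)] If $\theta\in I_e$ and $u\in Q$: a primary forward pointer $uz$
that is a chord of $F^-$, together with pointers from $u$ to a partner of $u$
and to a partner of $z$.
\item[(B1)] A primary backward pointer $wz'$ alone. If it is a chord of $F^+$
and $\theta$ is in the interior of $I_e$, we require that it is idle, or
$a\preceq w$, or $b\preceq w$.
\item[(B2)] If $\theta\in I_e$, $w\in R\setminus\{a,b\}$, $o\preceq w$, and
$\lambda(w),\lambda(z')\in D$: a primary backward pointer $wz'$ that is a
chord of $F^+$, together with pointers from $w$ to a partner of $w$ and to a
partner of $z'$.
\item[(B3)] If the backward wedge of $w$ escapes through $e$: a single
pointer from $w$ to a partner of $w$.
\end{enumerate}
In (B3), we have $\theta\in I_e$ by the choice of $I_e$, and a partner exists
by Lemma~\ref{lem:root}(d). All conditions, including being idle, hold on
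finite unions of closed intervals.

Let $G$ contain the edge between the two sites of every pointer in these
rules. In addition, $G$ joins every corner of every bounded face to the three
vertices of its root.

\begin{lem}\label{lem:rules}
These rules satisfy (R1) and (R2).
\end{lem}

\begin{proof}
Condition (R1) follows from Lemmas~\ref{lem:exist} and~\ref{lem:root}.

For (R2), let $\Phi$ and $\Psi$ be admissible rules of $u$ and $w$, and
assume that there is no $\theta$-path from $u$ to $w$. Then the two rules
have no site in common. If they are of types (F1) and (B1), then
Lemma~\ref{lem:nocross} applies. Otherwise, one of them consists of chords of
a face $F$, and $\theta\in I_e$ for a unique side $e$ of its root. We may
assume that the other one also consists of chords of $F$, since they are
disjoint otherwise. No admissible primary pointer crosses $e$ or runs along
it. Thus, each primary pointer in these rules is a chord of $F^-$ or of
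$F^+$.

Two chords with distinct ends have an odd intersection number exactly when
their ends alternate along the boundary. In particular, a chord of $F^-$ and
a chord of $F^+$ have intersection number $0$. Also, two pointers from the
same corner may be replaced by one chord between their other ends. Let
$\sigma=uz$ be the primary pointer of $\Phi$. In case (F2), we replace the
other two pointers by a chord $\sigma^*$ of $F^+$ between the two partners.
In case (F1), we set $\sigma^*=0$. We write $[\,\cdot\,]$ for the truth value
of a statement.

\paragraph{$\Psi$ is of type (B1):}
Then $\Phi$ is of type (F2). Let $\tau=wz'$. By Lemma~\ref{lem:nocross},
$\sigma\cdot\tau=0$,so we have to show that $\sigma^*\cdot\tau=0$. This is clear if $\tau$ is a
chord of $F^-$. Let it be a chord of $F^+$. Since $u\in Q$, we cannot have
$a\preceq w$ or $b\preceq w$; otherwise, $G$ would contain a $\theta$-path
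from $u$ to $w$ through $a$ or $b$. Therefore, $\tau$ is idle. This holds
also at the ends of $I_e$, by Lemma~\ref{lem:root}(c) and the choice of
$I_e$. An end of $\sigma^*$ is $a$, or $b$, or an end of the edge on which
some $L(\delta)$ with $\delta\in D$ ends. As $\tau$ is idle, none of these is
strictly between $w$ and $z'$. Hence, $\sigma^*\cdot\tau=0$.

\paragraph{$\Psi$ is of type (B2):}
Replace $\Psi$ by $\tau+\tau^*$, where $\tau=wz'$ and $\tau^*$ is a chord of
$F^-$ between the two partners. We have
$\sigma\cdot\tau=\sigma^*\cdot\tau^*=0$. If $\sigma$ is a chord of $F^+$, then
$\sigma^*=0$ and $\sigma\cdot\tau^*=0$, and we are done. Otherwise, let
\[ N=\sum_{x\in\{u,z\}}\ \sum_{y\in\{w,z'\}}[\lambda(x)<\lambda(y)]
   \pmod 2 . \]
By \eqref{eq:order}, $\sigma\cdot\tau^*=N$. In case (F2), \eqref{eq:order}
also gives $\sigma^*\cdot\tau=N$, so the total is $0$. In case (F1), the site
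$w\in R\setminus\{a,b\}$ shows that $\theta$ is in the interior of $I_e$, so
$\sigma$ is idle. Then $[\lambda(u)<\lambda(y)]=[\lambda(z)<\lambda(y)]$ for
both $y$, and $N=0$.

\paragraph{$\Psi$ is of type (B3):}
We may draw $\Psi$ along the segment $wo$, and from there inside $F^-$. Its
part in $F^+$ then lies in the cell of $e$, which no forward wedge enters.
So it misses $\sigma$ if $\sigma$ is a chord of $F^+$. Otherwise, let
\[ N=[\lambda(u)<\lambda(w)]+[\lambda(z)<\lambda(w)] \pmod 2 . \]
By \eqref{eq:order}, $\sigma\cdot\Psi=N$. In case (F2), we also have
$\sigma^*\cdot\Psi=N$. In case (F1), $\sigma$ is idle as before, and $N=0$.
\end{proof}

\section{The size of the graph}\label{sec:graph}

By Lemmas~\ref{lem:crit} and~\ref{lem:rules}, any two points of $S$ are
joined by a $\theta$-path in $G$, for some $\theta$. To prove
Theorem~\ref{thm-count} below, and with it Theorem~\ref{thm:main}, we count
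the pointers over all angles simultaneously.

\begin{thm}\label{thm-count}
The graph $G$ has $O(n)$ edges.
\end{thm}

\begin{proof}
The subdivision has $O(n)$ edges, which accounts for (P1). Every other
primary pointer belongs to a pair $(u,K)$, where $u$ is an exposed vertex of
the cell $K$. There are $O(n)$ such pairs, and each has $O(1)$ primary
pointers:
\begin{itemize}
\item There are at most $16$ selected points in (P2), and they do not depend
on $\theta$.
\item In (P3), the wedge enters $K$ or its parent. Each of these has two
drawings. In each drawing, a forward or backward wedge of $u$ enters at a
fixed edge and has at most two possible goals. The goal determines the
pointer.
\item There is at most one pointer in (P4).
\end{itemize}

For each of the three sides of a root, the labels do not depend on $\theta$.
So each corner has at most four possible partners, namely $a$, $b$, and the
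two ends of one Gabriel edge. Hence, (F2) and (B2) add $O(1)$ edges for each
primary pointer, and (B3) adds $O(1)$ edges for each pair $(u,K)$. Finally,
there are $O(n)$ corners, each of which is joined to three root vertices.
\end{proof}

Deleting the six added sites completes the proof of Theorem~\ref{thm:main}.

\section{Future Work}\label{sec:future}

We have made no attempt to optimize the number of edges, or the time needed
to find them.

\begin{prb}
Determine the smallest constant $c$ such that every set of $n$ points has an
angle-monotone graph with $(c+o(1))n$ edges.
\end{prb}

\begin{prb}
Can an angle-monotone graph with $O(n)$ edges be computed in $O(n\log n)$
time?
\end{prb}

The paths in our graph are obtained from a parity argument, which does not
provide a way to find them locally. For angles larger than $90\dg$, a local
routing algorithm is known~\cite{LM}.

\begin{prb}
Is there a graph of linear size on every planar point set in which
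angle-monotone paths can be found by local routing?
\end{prb}

\end{document}
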